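\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\maxdeg}{maxdeg}

\title[The Han-Kwak surfaces]{A short proof that the Han-Kwak surfaces violate the Eisenbud-Goto conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
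J. I. Han and S. Kwak introduced surfaces $X_m\subseteq\PP^4$ of degree $m^2-m+3$. They showed that the ideal of $X_m$ needs a generator of degree at least $\frac32m^2-\frac72m+1$, provided that $6$ divides $m$ and two large matrices are invertible.

We give a short proof of this bound for every $m\geq 6$, with neither hypothesis and without machine computation. One coefficient of a suitable generator is forced to have many zeros, which are written down in terms of roots of unity. It follows that every member of the family is a counterexample to the Eisenbud-Goto conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^r$ be a nondegenerate projective variety with ideal sheaf $\II_X$ and homogeneous ideal $I_X$. Its \emph{regularity} $\reg X$ is the least integer $j$ for which
\[
\HH^i(\PP^r,\II_X(j-i))=0\quad\text{for all }i\geq1,
\]
and $X$ is \emph{$j$-normal} if $\HH^1(\PP^r,\II_X(j))=0$. The highest degree of a minimal generator of $I_X$ is written $\maxdeg X$. It never exceeds $\reg X$.

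In 1984, D. Eisenbud and S. Goto conjectured that
\[
\reg X\leq\deg X-\codim X+1
\]
(\cite{EG}). The inequality is a theorem for curves (\cite{GLP}), for smooth surfaces (\cite{L}), and for normal surfaces with certain mild singularities (\cite{N}). In 2018, J. McCullough and I. Peeva disproved it in general (\cite{MP}), and J. Choe later produced counterexamples of any dimension at least three and any codimension at least two (\cite{C}).

The first surfaces violating the conjecture are due to J. I. Han and S. Kwak (\cite{HK}). For $m\geq 6$, consider the forms
\begin{gather*}
s_0=y_1^{m-1}y_2,\qquad s_1=y_0^{m-1}y_1,\qquad s_2=y_1^m+y_1^{m-3}y_2^3,\\
s_3=y_0^m,\qquad s_4=y_0y_2^{m-1},
\end{gather*}
and let $X_m$ be the closure of the image of
\[
\varphi_m=[s_0,\dots,s_4]:\PP^2\dashrightarrow\PP^4.
\]
Their main theorem \cite[Theorem A]{HK} states that $\deg X_m=m^2-m+3$, and that $\maxdeg X_m\geq\frac32m^2-\frac72m+1$ if $m=6k$ and two matrices $L(k)$ and $W(k)$ of binomial coefficients are invertible. These matrices have $54k^2-27k+3$ and $54k^2-27k$ rows. Han and Kwak established the invertibility for $k=1$ by column operations modulo $3$, and for $k\leq27$ by computer. They expected every $X_m$ to be a counterexample, with regularity equal to
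\[
\delta(m):=\begin{cases}
\frac32m^2-\frac72m+1&\text{if }3\mid m,\\[2pt]
\frac32m^2-\frac72m+2&\text{if }3\nmid m.
\end{cases}
\]

In this paper, we prove their theorem without the matrices. The same argument covers all $m\geq6$ and gives the expected value as a lower bound.

\begin{introthm}
For every $m\geq6$, the variety $X_m\subseteq\PP^4$ is a nondegenerate surface with
\[
\maxdeg X_m\geq\delta(m)>m^2-m+3=\deg X_m.
\]
In particular, the Eisenbud-Goto conjecture fails for $X_m$.
\end{introthm}

The idea is as follows. Grade $I_{X_m}$ by the exponent of $y_0$. An equation in the lowest nonzero piece amounts to a relation
\[
f_1(z)+f_2(z)t^p+f_3(z)t^q+f_4(z)t^{2q}=0,\qquad z=t^2+t^{-1},
\]
where $p$ and $q$ are coprime integers of size about $m^2$. If two values of $t$ give the same $z$ and the same $t^q$, then only the second term can distinguish them, so $f_2$ vanishes at that value of $z$. There are about $\frac32q$ such values of $z$. This accounts for the leading term of $\delta(m)$.

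The second main result of Han and Kwak, \cite[Theorem B]{HK}, is the case $m=6$ of the following consequence.

\begin{introthm}
For every $m\geq6$, the surface $X_m$ fails to be $j$-normal whenever $m^2-m+1\leq j\leq\delta(m)-2$. In particular, $X_6$ has degree $33$, satisfies $\maxdeg X_6\geq34$, and is not $j$-normal for $j=31,32$.
\end{introthm}

Several ingredients come from \cite{HK}. Besides finding the surfaces and the number $\delta(m)$, Han and Kwak located the large generator among the four types of monomials in \eqref{eq:F} below, and the parity comparison in Lemma~\ref{lem:nonzero} adapts one of their arguments. Treating one piece of an auxiliary grading as a module over a polynomial ring in two variables is also a known device; see for instance \cite[Section 4]{C}. The new step is the count of zeros in Lemma~\ref{lem:zeros}, which takes the place of both matrices.

Throughout, $\KK$ is an algebraically closed field of characteristic zero, as in \cite{HK}, and all varieties are integral.

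\section{Preliminaries}

\noindent\textit{2.1.} \textbf{Regularity of space curves.}
The following result is needed only for Theorem~\ref{thm:B}.

\begin{thm}[{\cite[Theorem 1.1]{GLP}}]\label{thm:GLP}
A nondegenerate integral curve $C\subseteq\PP^3$ of degree $d$ has $\reg C\leq d-1$. That is, $\HH^i(\PP^3,\II_C(l))=0$ for all $i\geq1$ and $l\geq d-1-i$.
\end{thm}

\medskip
\noindent\textit{2.2.} \textbf{A cubic extension.}
Let $t$ be a variable and put
\[
z=z(t):=t^2+t^{-1}=\frac{t^3+1}{t}.
\]
This rational function has degree three, so $[\KK(t):\KK(z)]=3$. Since $t^3=zt-1$, the ring $\KK[z,t]$ is a free $\KK[z]$-module with basis $1,t,t^2$.

For a nonzero $f\in\KK[z]$, we write $\deg f$ for its degree in $z$. As a Laurent polynomial in $t$,
\begin{equation}\label{eq:exponents}
f(z)\,t^i\ \text{ has top exponent }i+2\deg f\text{ and bottom exponent }i-\deg f.
\end{equation}

\section{Counterexamples to the Eisenbud-Goto conjecture}

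We first record why large regularity of a surface forces a failure of $j$-normality. The argument is standard; compare \cite[Proposition 2.3]{NP}, which serves the same purpose in \cite{HK}.

\begin{prop}\label{prop:normal}
Let $X\subseteq\PP^4$ be a nondegenerate surface of degree $d$. If $X$ is $j$-normal for some $j\geq d-2$, then $\reg X\leq j+1$.
\end{prop}

\begin{proof}
A general hyperplane section $C\subseteq\PP^3$ of $X$ is a nondegenerate integral curve of degree $d$. By Theorem~\ref{thm:GLP} and the exact sequence
\[
0\to\II_X(l)\to\II_X(l+1)\to\II_{C/\PP^3}(l+1)\to0,
\]
the map $\HH^i(\II_X(l))\to\HH^i(\II_X(l+1))$ is injective for $i\geq2$ and $l\geq d-1-i$. By Serre vanishing, these groups are all zero. Thus $\HH^i(\II_X(j+1-i))=0$ for $i\geq2$, and the case $i=1$ is the hypothesis.
\end{proof}

Our goal is the following pair of statements.

\begin{mainthm}\label{thm:A}
For every $m\geq6$, the variety $X_m\subseteq\PP^4$ is a nondegenerate surface with
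\[
\maxdeg X_m\geq\delta(m)>m^2-m+3=\deg X_m.
\]
In particular, the Eisenbud-Goto conjecture fails for $X_m$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
For every $m\geq6$, the surface $X_m$ fails to be $j$-normal whenever $m^2-m+1\leq j\leq\delta(m)-2$. In particular, $X_6$ has degree $33$, satisfies $\maxdeg X_6\geq34$, and is not $j$-normal for $j=31,32$.
\end{mainthm}

The proofs rest on two lemmas in one variable. Fix $m\geq6$ and set
\[
p:=(m-2)^2+1,\qquad q:=(m-1)(m-2)+1.
\]
Then $0<p<q$ and $q$ is odd. Moreover $\gcd(p,q)=1$, because $q-p=m-2$ divides $p-1$. Finally $q\equiv m^2\pmod 3$, so $3\mid q$ exactly when $3\mid m$, and in that case $p\equiv2\pmod 3$.

In both lemmas, $f_1,\dots,f_4\in\KK[z]$ are polynomials, not all zero, such that
\begin{equation}\label{eq:relation}
f_1+f_2\,t^p+f_3\,t^q+f_4\,t^{2q}=0.
\end{equation}

\begin{lem}\label{lem:nonzero}
Both $f_1$ and $f_2$ are nonzero.
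\end{lem}

\begin{proof}
Otherwise \eqref{eq:relation} takes the form
\[
g\,t^i=f_3\,t^q+f_4\,t^{2q}
\]
with $g\in\KK[z]$, $i\in\{0,p\}$, and $f_3,f_4$ not both zero. Let $n$ be the largest degree of a nonzero member of $\{f_3,f_4\}$. We compare exponents of $t$ using \eqref{eq:exponents}. As $q$ is odd and $2q$ is even, the top terms of the summands on the right cannot cancel. Hence $g\neq0$ and $i+2\deg g\geq q+2n$, which gives $\deg g>n$ because $i<q$. The left side then contains the exponent $i-\deg g<q-n$, whereas every exponent on the right is at least $q-n$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:zeros}
We have $\deg f_2\geq\frac32(q-1)$ if $3\nmid m$, and $\deg f_2\geq\frac32(q-1)-1$ if $3\mid m$. Equivalently, $\deg f_2\geq\delta(m)-(m-1)$.
\end{lem}

\begin{proof}
Since $f_2\neq0$, it suffices to find this many zeros, counted with multiplicity. Let $\zeta\neq1$ be a $q$-th root of unity. As $q$ is odd, $\zeta\neq-1$, so we can choose $\tau\in\KK$ with $\zeta(\zeta+1)\tau^3=1$. Then
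\[
z(\zeta\tau)-z(\tau)=\frac{\zeta-1}{\zeta\tau}\bigl(\zeta(\zeta+1)\tau^3-1\bigr)=0
\qquad\text{and}\qquad(\zeta\tau)^q=\tau^q.
\]
Evaluate \eqref{eq:relation} at $t=\zeta\tau$ and at $t=\tau$, and subtract. What remains is
\[
f_2(z(\tau))\,\tau^p(\zeta^p-1)=0.
\]
Here $\zeta^p\neq1$ since $\gcd(p,q)=1$, so $f_2(z(\tau))=0$. As $\tau$ runs through its three possible values, $z(\tau)=(1+\tau^3)/\tau$ runs through all cube roots of
\[
\frac{(1+\tau^3)^3}{\tau^3}=\frac{(1+\zeta+\zeta^2)^3}{\zeta^2(\zeta+1)^2}=h(\zeta+\zeta^{-1}),
\qquad\text{where}\quad h(x):=\frac{(x+1)^3}{x+2}.
\]

To count these numbers, embed the subfield of $\KK$ generated by the $q$-th roots of unity into $\mathbb{C}$. Then $\zeta+\zeta^{-1}$ takes $\frac12(q-1)$ distinct values in the real interval $(-2,2)$. On this interval $h$ is strictly increasing, since $h'(x)=(x+1)^2(2x+5)/(x+2)^2$. So $h(\zeta+\zeta^{-1})$ also takes $\frac12(q-1)$ distinct values. One of them is $0$ exactly when some $\zeta$ has order three, that is, when $3\mid m$. If $3\nmid m$, we have found $\frac32(q-1)$ distinct zeros of $f_2$.

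If $3\mid m$, we have found $\frac32(q-1)-3$ distinct zeros other than $0$, and it remains to show that $z^2\mid f_2$. Recall that now $3\mid q$ and $p\equiv2\pmod 3$. In $\KK[z,t]$ we have
\begin{equation}\label{eq:modz2}
t^{3j}=(zt-1)^j\equiv(-1)^j(1-jzt)\pmod{z^2}\qquad(j\geq0).
\end{equation}
So in the basis $1,t,t^2$, the $t^2$-coordinates of $1$, $t^q$ and $t^{2q}$ are divisible by $z^2$, while that of $t^p$ is $\pm1$ modulo $z$. Taking the $t^2$-coordinate of \eqref{eq:relation} gives $z^2\mid f_2$.
\end{proof}

We can now deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We begin with the degree. The forms $s_i$ are linearly independent, so $X_m$ is nondegenerate. In the coordinates $u=y_0/y_1$ and $t=y_2/y_1$, the map $\varphi_m$ is given by
\begin{equation}\label{eq:param}
(x_0,x_1,x_2,x_3,x_4)=\bigl(1,\ u^{m-1}t^{-1},\ z,\ u^mt^{-1},\ ut^{m-2}\bigr).
\end{equation}
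It is birational onto $X_m$, because $u=x_3/x_1$ and $t=u^{m-1}x_0/x_1$. Its only base point is $P=[0,0,1]$. In the local ring at $P$, with $y_2=1$, the $s_i$ generate the ideal $(s_4,s_2)=(y_0,y_1^{m-3})$. By Nakayama's lemma, two general linear combinations of the $s_i$ also generate this ideal, so the curves they define meet at $P$ with multiplicity $m-3$. Their other intersection points correspond to the points of $X_m$ on a general plane. Hence $\deg X_m=m^2-(m-3)$ by B\'ezout's theorem.

Next, give $x_0,x_1,x_2,x_3,x_4$ the \emph{weights} $0,m-1,0,m,1$, which are the exponents of $y_0$ in $s_0,\dots,s_4$. The ideal $I_{X_m}$ is the kernel of $x_i\mapsto s_i$, so it is bigraded by degree and weight. Exactly four monomials in $x_1,x_3,x_4$ have weight $2m-2$, and a form of this weight is uniquely written as
\begin{equation}\label{eq:F}
F=F_1\,x_1^2+F_2\,x_3x_4^{m-2}+F_3\,x_1x_4^{m-1}+F_4\,x_4^{2m-2}
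\end{equation}
with forms $F_i\in\KK[x_0,x_2]$. Put $f_i=F_i(1,z)$, which is zero only if $F_i$ is. Substituting \eqref{eq:param} into $F$ yields
\[
u^{2m-2}\,t^{-2}\bigl(f_1+f_2\,t^p+f_3\,t^q+f_4\,t^{2q}\bigr).
\]
Thus $F\in I_{X_m}$ if and only if \eqref{eq:relation} holds.

Since $[\KK(t):\KK(z)]=3$, the four elements $1,t^p,t^q,t^{2q}$ are linearly dependent over $\KK(z)$. Clearing denominators and homogenizing with $x_0$, we obtain a nonzero element of $I_{X_m}$ of weight $2m-2$. All weights are nonnegative, so a minimal system of bihomogeneous generators of $I_{X_m}$ must contain some $G$ of weight $w\leq2m-2$.

Apply the two lemmas to $F=x_4^{2m-2-w}G$. By Lemma~\ref{lem:nonzero}, we have $F_1\neq0$. Hence $x_4$ does not divide $F$, which means that $F=G$. Also $F_2\neq0$, and Lemma~\ref{lem:zeros} gives
\[
\maxdeg X_m\geq\deg F=\deg F_2+(m-1)\geq\deg f_2+(m-1)\geq\delta(m).
\]
Finally, $\delta(m)-\deg X_m\geq\frac12m(m-5)-2>0$ for $m\geq6$.
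\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $X_m$ is $j$-normal with $j\geq m^2-m+1=\deg X_m-2$. By Proposition~\ref{prop:normal} and Theorem~\ref{thm:A}, we get $j+1\geq\reg X_m\geq\delta(m)$, so $j>\delta(m)-2$. The last sentence follows from $\deg X_6=33$ and $\delta(6)=34$.
\end{proof}

\begin{rem}
Although we did not need it, the matrices $L(k)$ and $W(k)$ of \cite{HK} are invertible for every $k\geq1$. Let $m=6k$. By Lemma~\ref{lem:zeros}, every nonzero form of weight $2m-2$ in $I_{X_m}$ has degree at least $\delta(m)$.

By construction, the rows of $W(k)$ are the coefficient vectors of $M(s_0,\dots,s_4)$ for certain distinct monomials $M$ of weight $2m-2$ and degree $\delta(m)-1$. They are therefore independent. The rows of $L(k)$ come in the same way from monomials of weight $2m-2$ and degree $\delta(m)$ other than $x_0^{\delta(m)-2}x_1^2$. A dependence among them would give a nonzero $F\in I_{X_m}$ as in \eqref{eq:F}, of degree $\delta(m)$, with $f_1(0)=0$. Since $z^2\mid f_2$ and $q/3$ is odd, \eqref{eq:modz2} shows that the coordinates of \eqref{eq:relation} at $1$ and $t$ give
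\[
f_1(0)-f_3(0)+f_4(0)=0\qquad\text{and}\qquad f_3(0)=2f_4(0).
\]
So all $f_i(0)$ vanish and $x_2$ divides $F$. Then $F/x_2\in I_{X_m}$ has weight $2m-2$ and degree $\delta(m)-1$, which is impossible.
\end{rem}

\begin{exmp}
For $m=6$ we have $p=17$ and $q=21$. The proof of Lemma~\ref{lem:zeros} shows that $f_2$ is divisible by
\[
z^2\prod_{1\leq j\leq10,\ j\neq7}\Bigl(z^3-h\bigl(2\cos\tfrac{2\pi j}{21}\bigr)\Bigr),
\]
a polynomial of degree $29$. The generator of degree $34$ that is computed with Macaulay2 in \cite[Section 3]{HK} has
\[
f_2=z^{29}+27z^{26}-555z^{23}+\cdots-2058z^5+343z^2.
\]
The product above is therefore the factorization of this coefficient.
\end{exmp}

\section{Questions}

Theorem~\ref{thm:A} gives $\reg X_m\geq\delta(m)$, which is one half of the formula predicted by Han and Kwak. They confirmed equality for $6\leq m\leq25$ by computer. Our argument does not examine the weights above $2m-2$, so it leaves the other half of their prediction open.

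\begin{question}
Does $\reg X_m\leq\delta(m)$ hold for every $m\geq6$?
\end{question}

\end{document}
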